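\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{wangthm}{Wang's Theorem}
\newtheorem*{grossthm}{Gross's Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathcal O}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\e}{\varepsilon}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title[Primitive Small Transitions]{Primitive Small Transitions of
Calabi--Yau Threefolds via a Hypergeometric Pencil of K3 Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
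\maketitle

\section*{}

The simplest way to change the topology of a Calabi--Yau threefold $Y$ is a
\emph{small transition}. One contracts finitely many rational curves by a
projective morphism $Y\to X$, and then deforms $X$ to a smooth threefold
$\widetilde X$. When the singular points of $X$ are all nodes, that is, when
the curves are disjoint and have normal bundle $\OO(-1)\oplus\OO(-1)$, this
is a \emph{conifold transition}. Much of what is known about passing from one
family of Calabi--Yau threefolds to another concerns conifold transitions,
and one would like to reduce every small transition to these.

Near the exceptional set there is no difficulty: a neighborhood of the
curves can be deformed so that they break up into disjoint $(-1,-1)$-curves
(see Friedman \cite{Fr}). Namikawa \cite[Remark 2.8]{Na} found that such a
deformation need not extend to $Y$. His example, which was analyzed further
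by Rossi \cite{Ro}, is a resolved fiber product of rational elliptic surfaces
containing six pairs of $(-1,-1)$-curves, each pair meeting in a point. But
this transition can be carried out in two steps, by first contracting just
one curve from each pair, and then only nodes appear. S.-S.~Wang
\cite[\S 6]{W} therefore singled out the \emph{primitive} small transitions,
which cannot be simplified by deforming, flopping or factoring. He asked
whether a primitive small transition is necessarily a conifold transition.

In this paper we answer Wang's question. The answer depends on the relative
Picard number $\rho$ of $Y\to X$: it is yes if $\rho\ge3$, and no if $\rho=1$
or $\rho=2$. In both counterexamples $Y$ is rigid. The one with $\rho=1$
exhibits something that Namikawa's example does not, namely an extremal ray
of flopping curves with normal bundle $\OO\oplus\OO(-2)$ which no deformation
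of the threefold can remove. The precise statement is in section 1.

\bigskip

Our threefolds are fibered in K3 surfaces over $\PP^1$, and we construct them
from their periods, without equations. By the theory of simultaneous
resolution of Brieskorn \cite{Bri} and Tyurina \cite{Ty}, a threefold
singularity with a small resolution is described by an arc in (a quotient of)
a complex root space. The singularity can be recognized from orders of
vanishing along the arc, as in the work of Pinkham \cite{P} and of Katz and
Morrison \cite{KM}. In a family of K3 surfaces the coordinates of the arc are
the periods of the roots. So we look for a rigid pencil in which the period
of some root is forced by symmetry to vanish to high order. We obtain one
from a hypergeometric local system of rank $5$, after a base change of
degree~$12$.

The main problem is then to show that the period curve meets no root
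hyperplanes other than the expected ones. An unexpected crossing would
produce a node with no projective small resolution, or an additional
exceptional curve. We exclude these by counting the zeros of a Borcherds
product. The idea of restricting such a product to a complete family of K3
surfaces is due to Borcherds, Katzarkov, Pantev and Shepherd-Barron
\cite{BKPS}, and the relation between these intersection numbers and curves in
the total space was developed by Maulik and Pandharipande \cite{MP}.
Calabi--Yau threefolds fibered by K3 surfaces of high Picard number have been
constructed by base change from modular and hypergeometric families by Doran,
Harder, Novoseltsev and Thompson \cite{DHNT} and by Doran and Malmendier
\cite{DM}.

We proceed as follows. Section 1 gives the definitions and the main theorem.
In section 2 we describe the lattice and its monodromy group, and in section 3
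we compute the degree and the local exponents of the period map. The zeros are
counted in section 4. We build the threefolds in section 5 and their
contractions in section 6. Section 7 completes the proof of the main theorem;
the case $\rho\ge3$, which is treated there, is independent of sections 2--6.

\section{Small transitions, Wang's question, and the statement of the main
theorem.}

We work over $\C$. A \emph{Calabi--Yau threefold} is a projective threefold
$X$ with Gorenstein terminal singularities such that $K_X\sim0$ and
$H^1(\OO_X)=0$. A \emph{small transition} $Y\to X\leadsto\widetilde X$
consists of a singular Calabi--Yau threefold $X$, a projective small
resolution $Y\to X$, and a smoothing $\widetilde X$ of $X$. Its
\emph{relative Picard number} is $\rho=\rho(Y/X)$. Deformations of $Y$ blow
down to deformations of $X$, and this gives a closed immersion of Kuranishi
spaces $\Def(Y)\hookrightarrow\Def(X)$. The following notion comes from
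\cite[\S 6]{W}.

\begin{definition}
A small transition $Y\to X\leadsto\widetilde X$ is \emph{primitive} if
\begin{enumerate}
\item[(P1)] the analytic types of the singular points of $X$ are unchanged by
every small deformation of the contraction $Y\to X$; and
\item[(P2)] whenever $Y'$ is obtained from $Y$ by a (possibly empty) sequence
of flops over $X$, and $Y'\to X'\to X$ is a factorization through a normal
projective variety $X'\ne X$, the immersion
$\Def(Y')\hookrightarrow\Def(X')$ is an isomorphism.
\end{enumerate}
\end{definition}

Condition (P2) says that no proper part of the contraction can be used to
leave the deformation family of $Y'$. We need two results on these
Kuranishi spaces, \cite[Theorem 1.3]{W} and \cite[Theorem 3.8]{G}.

\begin{wangthm}
Let $Y\to X$ be a projective small resolution of a Calabi--Yau threefold. If
$\Def(Y)\hookrightarrow\Def(X)$ is an isomorphism, then all singular points of
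$X$ are nodes.
\end{wangthm}

\begin{grossthm}
Let $Y\to X$ be a birational contraction of a smooth Calabi--Yau threefold
such that $X$ has isolated complete intersection singularities. Then some
deformation of $X$ smooths all the singular points of $X$ which are not nodes.
\end{grossthm}

\begin{maintheorem}
\quad
\begin{enumerate}
\item There is a primitive small transition
$Y_1\to X_1\leadsto\widetilde X_1$ with $\rho=1$ such that $X_1$ has exactly
two singular points, each analytically isomorphic to
\[xy=z^2-t^6.\]
\item There is a primitive small transition
$Y_2\to X_2\leadsto\widetilde X_2$ with $\rho=2$ such that $X_2$ has exactly
one singular point, analytically isomorphic to
\[xy=z^3+t^3.\]
\item Every primitive small transition with $\rho\ge3$ is a conifold
transition.
\end{enumerate}
The threefolds $Y_1$ and $Y_2$ are simply connected, and have $h^{1,1}=18$ and
$h^{2,1}=0$.
\end{maintheorem}

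Thus primitivity forces a small transition of relative Picard number $\rho$
to be a conifold transition exactly when $\rho\ge3$. We do not attempt to list
all the primitive transitions with $\rho\le2$.

The exceptional curve in a small resolution of $xy=z^2-t^6$ has normal bundle
$\OO\oplus\OO(-2)$, and has width $3$ in the sense of Reid \cite[\S 5]{R}.
Since $Y_1$ is rigid, we obtain the following.

\begin{corollary}
There is a smooth simply connected Calabi--Yau threefold with an extremal
flopping contraction whose exceptional curves have normal bundle
$\OO\oplus\OO(-2)$ on every small deformation of the threefold.
\end{corollary}

\section{A lattice of rank five and a hypergeometric group.}

We write $(x,y)$ for the bilinear form on a lattice $L$, put $x^2=(x,x)$, and
denote by $L(n)$ the lattice whose form is multiplied by $n$. The lattices
$A_1$ and $A_2$ are positive definite, $U$ is the even unimodular hyperbolic
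plane, and $\langle n\rangle$ has rank one with a generator of square $n$. A
\emph{root} is a vector $r$ with $r^2=-2$, and
$\sigma_r(x)=x+(x,r)r$ is the associated reflection.

Let $P\cong A_2(-2)$ have a basis $a_1,a_2$ with $a_1^2=a_2^2=-4$ and
$(a_1,a_2)=-2$. Let $e,f_1,f_2$ be orthogonal to $P$ and to one another, with
\[e^2=-4,\qquad f_1^2=f_2^2=6.\]
We define
\begin{gather*}
T^\circ=\{\tfrac12(k_0e+k_1f_1+k_2f_2)\mid k_i\in\Z,\
k_0\equiv k_1\equiv k_2 \bmod 2\},\\
T=P\oplus T^\circ .
\end{gather*}
There is an isometry $\sA$ of $T$, of order $12$, given by
\[\sA a_1=a_2,\quad \sA a_2=a_2-a_1,\quad \sA e=e,\quad
\sA f_1=f_2,\quad \sA f_2=-f_1.\]
Put $u=\frac12(e+f_1+f_2)$. The vectors $u$ and $\sA u$ span a copy of $A_2$.
The vector $w=e+2u+2\sA u=3e+2f_2$ is orthogonal to them, has square $-12$,
and completes them to a basis of $T^\circ$. Thus
\begin{equation}\label{eqT}
T\cong A_2\oplus A_2(-2)\oplus\langle-12\rangle
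\end{equation}
is even, of signature $(2,3)$. Finally, let
\[v=a_1+u,\qquad \sB=\sigma_v\sA .\]
Note that $v$ is a root. It has a nonzero component in each of the five
eigenlines of $\sA$, so the roots $\sA^kv$ span $T_\Q$.

\begin{lemma}\label{lemchar}
The characteristic polynomials of $\sA$ and $\sB$ are
\[p(z)=(z-1)(z^2+1)(z^2-z+1),\qquad q(z)=(z+1)(z^4-z^2+1).\]
In particular $\sB$ has order $12$. Its $(-1)$-eigenspace is spanned by
\[b=\tfrac13(2a_1-a_2)+\tfrac14e+\tfrac12f_1,\qquad b^2=-\tfrac1{12}.\]
\end{lemma}

\begin{proof}
The formula for $p$ is clear; it expands to $z^5-2z^4+3z^3-3z^2+2z-1$. Since
$\sB x=\sA x+(\sA x,v)v$, we have
\[q(z)=p(z)\Bigl(1-\sum_{k\ge1}(\sA^kv,v)z^{-k}\Bigr).\]
Now $-(\sA^kv,v)=4\cos\frac{k\pi}3-3\cos\frac{k\pi}2+1$, which takes the
values $3$, $2$, $-3$, $-4$, $3$ for $k=1,\dots,5$. Multiplying out gives
$q(z)=z^5+z^4-z^3-z^2+z+1$, as claimed. One checks that $b+\sA b=v$. Hence
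$(\sA b,v)=\frac12v^2=-1$, and $\sB b=\sA b-v=-b$. Lastly,
$b^2=-\frac43-\frac14+\frac32$.
\end{proof}

We shall work with three lattices between $T$ and its dual $T^*$:
\[T_0=T,\qquad T_1=T+\Z\tfrac e2,\qquad T_2=P^*\oplus T^\circ .\]
Each is stable under $\sA$. Each is also stable under $\sigma_v$, which acts
trivially on $T^*/T$. We attach to them the integers
\[n_0=1,\qquad n_1=2,\qquad n_2=6.\]
The lattice $T_1$ is the orthogonal sum of $P$ and the lines spanned by
$\frac12e$ and $\frac12(f_1\pm f_2)$, and $P^*(6)\cong A_2(-1)$. Therefore
\begin{equation}\label{eqT12}
\begin{split}
T_1(2)&\cong A_2(-4)\oplus\langle-2\rangle\oplus\langle6\rangle^{\oplus2},\\
T_2(6)&\cong A_2(-1)\oplus\langle-72\rangle\oplus A_2(6).
\end{split}
\end{equation}

\begin{lemma}\label{lememb}
Let $N=U(3)^{\oplus2}\oplus A_2(-1)^{\oplus2}$. For $j=0,1,2$ there is an
isometric embedding $T_j(n_j)\subset N$, not necessarily primitive, whose
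orthogonal complement contains no roots.
\end{lemma}

\begin{proof}
Write the elements of $N$ as $(y;\alpha,\beta)$, with $y\in U(3)^{\oplus2}$
and $\alpha,\beta\in A_2$; the square is $y^2-\alpha^2-\beta^2$. Fix
$r\in A_2$ with $r^2=2$. Every even lattice of rank two embeds in
$U^{\oplus2}$, so $U(3)^{\oplus2}$ contains a copy of $A_2(6)$, and there is a
map $\iota\colon A_2\to U(3)^{\oplus2}$ which multiplies the form by $3$.

For $j=0$, embed the three summands of \eqref{eqT} by
\[x\mapsto(\iota x;x,x),\qquad x\mapsto(0;x,-x),\qquad
w\mapsto(2\iota r;3r,3r).\]
If $(y;\alpha,\beta)$ is orthogonal to the image, then $\alpha=\beta$ and
$2\alpha^2=(y,\iota\alpha)\in3\Z$.

For $j=1$, embed the summands in \eqref{eqT12} by $x\mapsto(0;2x,0)$, by the
vector $(0;0,r)$, and by a vector of square $6$ in each copy of $U(3)$. For
$j=2$, use $x\mapsto(0;x,0)$, the vector $(0;0,6r)$, and the copy of $A_2(6)$.
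In these two cases a vector orthogonal to the image has $\alpha=0$ and
$(\beta,r)=0$, so that $\beta^2\in6\Z$.

In all three cases the squares in the orthogonal complement are divisible
by $3$.
\end{proof}

\section{The period map and its orders of vanishing.}

Let $\Gamma$ be the Fuchsian triangle group generated by rotations
$\gamma_0,\gamma_1,\gamma_\infty$ of the upper half plane $\HH$, of orders
$12,2,12$, with $\gamma_\infty\gamma_1\gamma_0=1$. Their fixed points
$\tau_0,\tau_1,\tau_\infty$ map to the points $s=0,1,\infty$ of
$\HH/\Gamma=\PP^1$. By lemma~\ref{lemchar}, $\Gamma$ acts on $T$ through
\[\gamma_0\mapsto\sA,\qquad\gamma_1\mapsto\sigma_v,\qquad
\gamma_\infty\mapsto\sB^{-1}.\]
For any lattice $L$, let
\[D_L=\{[\omega]\in\PP(L_\C)\mid(\omega,\omega)=0,\
(\omega,\bar\omega)>0\}.\]

\begin{lemma}\label{lemperiod}
There is a $\Gamma$-equivariant holomorphic map $\omega\colon\HH\to D_T$. Its
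image lies in no hyperplane of $\PP(T_\C)$.
\end{lemma}

\begin{proof}
Since $\sigma_v$ is a reflection and $p$, $q$ are coprime, the local system
with fiber $T_\C$ on $\PP^1-\{0,1,\infty\}$ is irreducible, and is the
hypergeometric local system with parameters
\[(\alpha_i)=(0,\tfrac16,\tfrac14,\tfrac34,\tfrac56),\qquad
(\beta_k)=(\tfrac1{12},\tfrac5{12},\tfrac12,\tfrac7{12},\tfrac{11}{12});\]
see \cite[Proposition 3.3, Theorem 3.5]{BH}. By theorems of Simpson and
Deligne it carries a polarized complex variation of Hodge structure, unique up
to a shift of indices. By a theorem of Fedorov, its Hodge numbers are the
cardinalities of the fibers of the function
$k\mapsto\#\{i\mid\alpha_i<\beta_k\}-k$. (For both statements see
\cite[\S 2.2, Theorem 1]{Fe}.) Here the values of that function are
$0,1,0,-1,0$, so the Hodge numbers are $(1,3,1)$. We index the summands as
$H^{2,0},H^{1,1},H^{0,2}$.

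Uniqueness implies that complex conjugation exchanges $H^{2,0}$ and $H^{0,2}$.
By irreducibility, the polarization is a real multiple of the Hermitian form
$(x,\bar y)$. For this form the three summands are orthogonal and definite,
with alternating signs. Since $T$ has signature $(2,3)$, the line $H^{2,0}$ is
positive, and so defines a point of $D_T$. This gives $\omega$ away from the
elliptic points of $\Gamma$. It extends over them because each component of
$D_T$ is a bounded symmetric domain. The last assertion follows from
irreducibility.
\end{proof}

Let $\Gamma'\subset\Gamma$ be the subgroup generated by the conjugates of
$\gamma_1$. Then $\Gamma/\Gamma'\cong\Z/12$, and $\HH/\Gamma'$ is a projective
line with a coordinate $t$ such that $t^{12}=s$. \emph{From now on $\PP^1$
denotes this line.} The map $\HH\to\PP^1$ is ramified only over the set
$\mu_{12}$ of twelfth roots of unity, with index two. The group $\Gamma'$ acts
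on $T$ through a group generated by reflections in roots, among which are the
$\sA^kv$.

The line $\omega(\tau_1)$ is preserved by $\sigma_v$ and is not $\C v$, so it
is fixed pointwise. The tautological line bundle therefore descends from $\HH$
to a line bundle $\lambda$ on $\PP^1$, the Hodge bundle. Its degree is
positive, since the period map is not constant.

We use the letter $\omega$ also for a local generator of the tautological
bundle. For $\tau\in\HH$ and $0\ne x\in T_\C$, let $\ord_\tau(x)$ be the order
of vanishing of $(\omega,x)$ at $\tau$, \emph{measured in a local coordinate
on $\PP^1$}. It is finite by lemma~\ref{lemperiod}. It lies in $\frac12\Z$ if
$\tau$ is over $\mu_{12}$, and in $\Z$ otherwise.

\begin{proposition}\label{proporders}
The Hodge bundle $\lambda$ has degree $2$. Moreover:
\begin{enumerate}
\item $T_\Q\cap\omega(\tau_0)^\perp=P_\Q\oplus\Q e$. We have
$\ord_{\tau_0}(e)=3$, and $\ord_{\tau_0}(x)=1$ for all nonzero $x\in P_\Q$.
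\item $\ord_{\tau_1}(v)=\frac12$.
\item $T_\Q\cap\omega(\tau_\infty)^\perp=\Q b$.
\end{enumerate}
\end{proposition}

\begin{proof}
At each point, $\ord_\tau$ takes five distinct values $0=k_0<\dots<k_4$, and
the Wronskian of the five components of $\omega$ has order
$\nu=k_0+\dots+k_4-10$. The function $\nu$ is $\Gamma$-invariant. So it is a
function on $\PP^1$ which is constant on the orbits of $\mu_{12}$. The square
of the Wronskian is a meromorphic section of
$\lambda^{-10}\otimes K_{\PP^1}^{20}$. Hence
\begin{equation}\label{eqwr}
\sum_{t\in\PP^1}\nu(t)=-5\deg\lambda-20 .
\end{equation}
We examine the terms on the left.

The points other than $0$, $\infty$ and those of $\mu_{12}$ contribute a
nonnegative multiple of $12$.

Near $\tau_1$, choose a coordinate $\zeta$ on which $\gamma_1$ acts by $-1$,
and a generator with $\omega(-\zeta)=\sigma_v\omega(\zeta)$. Then $(\omega,v)$
is odd, and $(\omega,x)$ is even for $x\perp v$. So four of the $k_i$ are
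integers and the remaining one is $\ord_{\tau_1}(v)\in\frac12+\Z$. Thus
$\nu\in-\frac72+\Z_{\ge0}$, and $\nu=-\frac72$ implies (2). The points of
$\mu_{12}$ together contribute an element of $-42+12\Z_{\ge0}$.

At $\tau_0$, the rotation $\gamma_0$ multiplies $t$ by
$\xi=\exp(\pm\pi i/6)$. The eigenvalues of $\sA$ are $\xi^m$ for
$m=0,\pm2,\pm3$. The line $\omega(\tau_0)$ is an eigenline, say with
eigenvalue $\xi^{m_0}$. Since $P\oplus\Z e$ is negative definite, $m_0=\pm3$;
this proves the first assertion of (1). We can choose a generator with
$\omega(\xi t)=\xi^{-m_0}\sA\omega(t)$. Its component along the
$\xi^m$-eigenline then vanishes to an order congruent to $m-m_0$ modulo $12$.
These five orders are distinct, so they are the $k_i$.

The same argument applies at $\tau_\infty$, with $m=6,\pm1,\pm5$. Here
$m_0\ne6$, because $b$ is not isotropic. As $z^4-z^2+1$ is irreducible over
$\Q$, this proves (3). The possibilities are collected in
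table~\ref{tableexp}.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|c|r|l|r|}\hline
point & $m_0$ & residues of the $k_i$ mod $12$ & $\nu$ lies in\\ \hline
$\tau_0$ & $-3$ & $0,1,3,5,6$ & $5+12\Z_{\ge0}$\\
 & $3$ & $0,6,7,9,11$ & $23+12\Z_{\ge0}$\\ \hline
$\tau_\infty$ & $5$ & $0,1,2,6,8$ & $7+12\Z_{\ge0}$\\
 & $-1$ & $0,2,6,7,8$ & $13+12\Z_{\ge0}$\\
 & $1$ & $0,4,5,6,10$ & $15+12\Z_{\ge0}$\\
 & $-5$ & $0,4,6,10,11$ & $21+12\Z_{\ge0}$\\ \hline
\end{tabular}
\end{center}
\medskip
\caption{}\label{tableexp}
\end{table}

It follows that the left side of \eqref{eqwr} is even, and is at least
$-42+5+7=-30$. So $\deg\lambda$ is even and at most $2$. Being positive, it
equals $2$, and then every contribution takes its smallest possible value.
This gives (2). At $\tau_0$ it gives $m_0=-3$, and shows that the components
of $\omega$ for $m=-2,0,2$ vanish to orders exactly $1,3,5$. The eigenline for
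$m=0$ is $\C e$, and a nonzero vector of $P_\Q$ pairs nontrivially with both
eigenlines in $P_\C$. This proves the rest of (1).
\end{proof}

\section{A Borcherds product and the hyperplanes met by the period curve.}

We now find all points at which the period is orthogonal to a root of one of
the lattices $T_j(n_j)$. We use a reflective modular form on the lattice $N$
of lemma~\ref{lememb}. Forms of this kind are well known (see Scheithauer
\cite{S} and H.~Wang \cite{HW}). We include the standard construction, by
lifting a scalar form, because the exact weight matters to us.

\begin{lemma}\label{lemPsi}
There is a holomorphic automorphic form $\Psi$ of weight $6$ on each component
of $D_N$ whose divisor is the sum of the hyperplanes $r^\perp$, taken once for
each pair $\pm r$ of roots of $N$. It transforms with a unitary character
under the isometries of $N$ which preserve the component and act trivially
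on $N^*/N$.
\end{lemma}

\begin{proof}
The lattice $N$ has signature $(2,6)$, level $3$, and determinant $3^6$. Let
$\varrho$ be the Weil representation of $\mathrm{SL}_2(\Z)$ on the space with
basis $\mathbf e_\delta$, $\delta\in N^*/N$. Suppose that $F$ is a weakly
holomorphic modular form of weight $-2$ and type $\varrho$, whose only term
with negative exponent is $q^{-1}\mathbf e_0$ and whose constant terms are
integers. (In this proof $q=\exp(2\pi iz)$.) Borcherds's theorem
\cite[Theorem 13.3]{Bo} then provides a form with the required divisor and
transformation law, whose weight is half the constant term of the
$\mathbf e_0$-component of $F$.

Let $\theta=1+6q+\cdots$ be the theta series of $A_2$, let $\eta$ be
Dedekind's function, and put
\[\varphi(z)=\theta(z)\frac{\eta(z)^3}{\eta(3z)^9}=q^{-1}+3+O(q).\]
This has weight $-2$ and trivial character for $\Gamma_0(3)$. The
transformation formulas for $\theta$ and $\eta$ give
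\[\psi(z):=z^2\varphi(-1/z)
=-81\,\theta(z/3)\frac{\eta(z)^3}{\eta(z/3)^9}=-81+O(q^{1/3}).\]
Since the determinant of $N$ is a square, $\Gamma_0(3)$ fixes $\mathbf e_0$.
So we may form the sum $F=\sum_g(\varphi|_{-2}\,g)\,\varrho(g)^{-1}\mathbf e_0$
over $g\in\Gamma_0(3)\backslash\mathrm{SL}_2(\Z)$. The inversion
$z\mapsto-1/z$ and its inverse both send $\mathbf e_0$ to
$-\frac1{27}\sum_\delta\mathbf e_\delta$, and the translation $z\mapsto z+1$
multiplies $\mathbf e_\delta$ by $\exp(\pi i\delta^2)$. Summing over the four
cosets, we find
\[F=\varphi\,\mathbf e_0-\tfrac19\sum_\delta\psi_\delta\,\mathbf e_\delta,\]
where $\psi_\delta$ consists of the terms of $\psi$ whose exponent is
congruent to $\delta^2/2$ modulo $\Z$. This $F$ is of the required kind, and
the constant term of its $\mathbf e_0$-component is $3+9=12$.
\end{proof}

\begin{proposition}\label{propcross}
Let $j\in\{0,1,2\}$, $\tau\in\HH$, and $x\in T_j$. Suppose that $x^2=-2/n_j$
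and $(\omega(\tau),x)=0$. Then, up to the action of $\Gamma$ on the pair
$(\tau,x)$:
\begin{enumerate}
\item[(0)] if $j=0$, then $\tau=\tau_1$ and $x=\pm v$;
\item[(1)] if $j=1$, then $\tau=\tau_0$ and $x=\pm\frac12e$;
\item[(2)] if $j=2$, then $\tau=\tau_0$ and $x$ is one of the six vectors of
square $-\frac13$ in $P^*$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $j$, and let $m(\tau)=\sum\ord_\tau(x)$, the sum being taken over all
pairs $\pm x\in T_j$ with $x^2=-2/n_j$. Only finitely many terms are nonzero,
because $T_j\cap\omega(\tau)^\perp$ is definite. Since $T_j$ is stable under
$\Gamma$, we may regard $m$ as a $\mu_{12}$-invariant function on $\PP^1$. We
claim that
\begin{equation}\label{eqbound}
\sum_{t\in\PP^1}m(t)\le12 .
\end{equation}

Embed $T_j(n_j)$ in $N$ by lemma~\ref{lememb}, and let $\Gamma$ act trivially
on the orthogonal complement. Some torsion-free subgroup
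$\Gamma''\subset\Gamma'$ of finite index $d$ preserves $N$ and acts trivially
on $N^*/N$. The pullback of $\Psi$ by $\omega$ is then a section of a line
bundle of degree $6d\deg\lambda=12d$ on the compact curve $\HH/\Gamma''$. If
this section were identically zero, the period curve would lie in $r^\perp$
for a root $r\in N$. By lemma~\ref{lemperiod}, $r$ would be orthogonal to
$T_j$, contrary to lemma~\ref{lememb}. So the section has $12d$ zeros. Every
$x$ occurring in $m$ is a root of $N$, so at least $d\,m(t)$ of the zeros lie
over $t$. This proves \eqref{eqbound}.

By proposition~\ref{proporders}, the pairs listed in the statement contribute
$6$, $3$ and $3$ to the sum in \eqref{eqbound}, for $j=0,1,2$ respectively.
Suppose that there is a further pair $(\tau,x)$ with $\tau$ not over $0$ or
$\infty$. If $\tau$ is not over $\mu_{12}$, it adds at least $1$ to $m(\tau)$.
The same is true for $\tau=\tau_1$. Indeed, $x$ is not proportional to $v$:
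for $j=0$ this is our assumption, and for $j=1,2$ the ratio $v^2/x^2=n_j$ is
not a square. So either $x\perp v$ and $\ord_{\tau_1}(x)\ge1$, or else
$\pm x$ and $\pm\sigma_vx$ are two different pairs, each of order at least
$\frac12$. Summing over the $\mu_{12}$-orbit, we gain at least $12$. This
contradicts \eqref{eqbound}.

It remains to inspect the two fixed points. For $j=0,1,2$, the lattice
$T_j\cap\omega(\tau_0)^\perp$ is respectively
\[P\oplus\Z e,\qquad P\oplus\Z\tfrac e2,\qquad P^*\oplus\Z e.\]
The first has no roots, and in the other two the vectors of square $-2/n_j$
are those listed. At $\tau_\infty$ we would have $x=cb$ with $c\in\Q$ and
$c^2=24/n_j$. This forces $j=2$ and $c=\pm2$. But $2b\notin T_2$, since
$\frac12e+f_1\notin T^\circ$.
\end{proof}

\section{Simultaneous resolution and a rigid Calabi--Yau threefold.}

Let $\Lambda$ be the K3 lattice, of signature $(3,19)$. We recall two groups
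of standard facts.

\medskip

(K1) \emph{The Torelli theorem and the surjectivity of the period map}
(see \cite[Chapters 6--8]{H}). Let $h\in\Lambda$ have $h^2>0$, and let
$\omega\in D_\Lambda$ be orthogonal to $h$. There is a marked K3 surface $S$
with period $\omega$ on which $h$ is nef. The roots orthogonal to $\omega$ and
$h$ form a finite root system, whose simple roots are the classes of the
irreducible curves of $h$-degree zero. If this root system is empty, then $h$
is ample and the marked surface is unique up to a unique isomorphism. Over the
open set of such periods the marked surfaces form a universal family.

\medskip

(K2) \emph{Simultaneous resolution} (\cite{BW}, \cite{BR}). Let $S\to\bar S$
contract the curves of $h$-degree zero, and let $V$ and $W$ be the complex
root space and the Weyl group of their root system. The period map identifies
$\Def(S)$ with a neighborhood of $\omega$ in $D_\Lambda$, and
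$\Def(\bar S)=\Def(S)/W$. The Kuranishi family of $S$ is a simultaneous
resolution of the pullback of that of $\bar S$, and $W$ acts by changing the
marking. The map from $\Def(\bar S)$ to the deformation space $V/W$ of the
singular points is smooth, and its pullback to $V$ is $\Def(S)$. Near a point
of type $A_{n-1}$, the pulled-back family has the equation
\begin{equation}\label{eqversal}
xy=\prod_{i=1}^n(z+c_i),\qquad c_1+\dots+c_n=0,
\end{equation}
and the hyperplanes $c_i=c_k$ are the loci over which the curves of the
positive roots deform \cite[Theorem 1, \S 4]{KM}. Consequently
\emph{$c_i-c_k$ is a unit times the period of the corresponding root}: the two
functions are reduced equations for the same smooth divisor in $\Def(S)$.

\medskip

Suppose now that $T$ is embedded primitively in $\Lambda$. Its orthogonal
complement $M$ has signature $(1,16)$. Since $\Gamma'$ acts on $T$ by products
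of reflections in roots, its action extends to $\Lambda$, and the invariant
sublattice is $M$. For $r\in\Lambda$ we write $r=r_T+r_M$, with $r_T\in T^*$
and $r_M\in M^*$.

By a \emph{wall} we mean a hyperplane $y^\perp\subset M_{\mathbb R}$, where
$y\in M^*$ and $-2\le y^2<0$. The walls are locally finite in the set of
vectors of positive square, and divide it into chambers. If a root $r$ is
orthogonal to some $\omega(\tau)$, then $r_T^2\le0$ and so $r_M^2\ge-2$. If
$r$ is also orthogonal to a vector $h\in M_{\mathbb R}$ of positive square, it
follows that
\begin{equation}\label{eqwall}
\text{either $r\in T$, or $r_M^\perp$ is a wall containing $h$.}
\end{equation}

\begin{proposition}\label{propY}
Let $h\in M$ have positive square and lie on no wall. There is a smooth simply
connected Calabi--Yau threefold $Y$ with a morphism $f\colon Y\to\PP^1$ having
the following properties.
\begin{enumerate}
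\item If $\tau\in\HH$ lies over $t\notin\mu_{12}$, then $f^{-1}(t)$ is the
marked K3 surface with period $\omega(\tau)$ on which $h$ is ample. Each fiber
over $\mu_{12}$ is a K3 surface with one node.
\item Restriction to a smooth fiber maps $\Pic(Y)$ onto $M$, and the kernel is
generated by the class of a fiber.
\item $h^{1,1}(Y)=18$ and $h^{2,1}(Y)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eqwall} and proposition~\ref{propcross}(0), no root is orthogonal to
$h$ and $\omega(\tau)$ unless $\tau$ is over $\mu_{12}$, and at $\tau_1$ the
only such roots are $\pm v$. So (K1) gives a family of marked K3 surfaces over
the complement of $\Gamma\tau_1$ in $\HH$. By uniqueness $\Gamma'$ acts on
this family, which therefore descends to $\PP^1-\mu_{12}$.

To fill in the missing fibers, let $S$ be a marked K3 surface with period
$\omega(\tau_1)$ on which $h$ is nef. Then $\bar S$ has one node, and
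$W=\{1,\sigma_v\}$. In the coordinate $\zeta$ used above, $\omega(\zeta)$ is
an arc in $\Def(S)$ with $\omega(-\zeta)=\sigma_v\omega(\zeta)$. It descends
to an arc in $\Def(\bar S)$ with parameter $\zeta^2$, and we pull back the
Kuranishi family of $\bar S$ along this arc. By (K2) and
proposition~\ref{proporders}(2), the total space is given near the node by
$xy=z^2-(\text{unit})\cdot\zeta^2$. As $\zeta^2$ is a coordinate on $\PP^1$,
it is smooth. The class $h$ is ample on $\bar S$, hence on the nearby fibers.
So for $\zeta\ne0$, uniqueness in (K1) identifies the new family with the old
one, compatibly with $\zeta\mapsto-\zeta$. We treat the other points of
$\mu_{12}$ in the same way, using the roots $\sA^kv$. The result is a compact
complex manifold $Y$ with a flat map $f$ satisfying (1).

We have $R^1f_*\OO_Y=0$, and $R^2f_*\OO_Y$ is a line bundle. An element of $M$
defines a section of $R^2f_*\Z$, whose stalk at a nodal fiber is the
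orthogonal complement of the vanishing root. Its image in $R^2f_*\OO_Y$
vanishes generically, hence everywhere. So it gives a section of
$R^1f_*\OO_Y^*$, and this comes from a line bundle on $Y$ because
$H^2(\PP^1,\OO^*)=0$. The bundle obtained from $h$ is ample on every fiber, so
$Y$ is projective. Conversely, a line bundle on $Y$ restricts to a monodromy
invariant class, that is, to an element of $M$. Since all fibers are reduced
and irreducible, (2) follows.

The fibers have trivial dualizing sheaves, so
$K_{Y/\PP^1}=f^*f_*K_{Y/\PP^1}$. Taking periods identifies $f_*K_{Y/\PP^1}$
with $\lambda$. This holds at the nodal fibers too, since a local generator
pulls back to a nowhere vanishing relative $2$-form on the simultaneous
resolution. As $\deg\lambda=2$, we get $K_Y\sim0$. The base and the general
fiber are simply connected and there are no multiple fibers, so $Y$ is simply
connected. Hence $H^1(\OO_Y)=0$, and $H^2(\OO_Y)=0$ by duality.

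Now (2) gives $h^{1,1}(Y)=17+1=18$. There are twelve nodal fibers, so the
Euler number of $Y$ is $2\cdot24-12=36$. It also equals
$2(h^{1,1}-h^{2,1})$, whence $h^{2,1}(Y)=0$.
\end{proof}

\section{The two contractions.}

In this section $j$ is $1$ or $2$. Let $R$ be the negative definite root
lattice $A_j(-1)$. There is a homomorphism $\e\colon R\to T_j$ which
multiplies the form by $1/n_j$, with image $\Z\frac e2$ if $j=1$ and $P^*$ if
$j=2$. On the group $T^+=T\times R$, define a bilinear form which extends
those of $T$ and $R$, by the rule
\[(x,\delta)=(x,\e\delta)\qquad(x\in T,\ \delta\in R).\]
Since $\e(R)\subset T^*$, this is an even lattice. The orthogonal complement
of $T$ in $T^+_\Q$ is spanned by the vectors $\delta-\e\delta$, and
\begin{equation}\label{eqsquare}
(x+\delta)^2=(x+\e\delta)^2+\Bigl(1-\frac1{n_j}\Bigr)\delta^2 .
\end{equation}
Thus $T^+$ has signature $(2,3+j)$. An even lattice of signature $(2,k)$ with
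$k\le8$ has a primitive embedding in $\Lambda$
\cite[Corollary 1.12.3]{Ni}. We fix one for $T^+$. Then $T$ is primitive in
$\Lambda$ as well.

Let $M^+\subset M$ be the orthogonal complement of $T^+$. Choose
$h_0\in M^+$ of positive square which lies only on those walls that contain
all of $M^+$. Then choose $h\in M$ in a chamber whose closure contains $h_0$.
Let $f\colon Y_j\to\PP^1$ be the threefold which proposition~\ref{propY}
associates to $h$.

\begin{lemma}\label{lemroots}
Let $r\in\Lambda$ be a root which is orthogonal to $h_0$ and $\omega(\tau)$,
and does not lie in $T$. Then $\tau$ lies over $t=0$. For $\tau=\tau_0$ the
roots with these properties are as follows.
\begin{enumerate}
\item If $j=1$, they are $\pm\delta$ and $\pm(\delta-e)$, where
$\e\delta=\frac12e$. They form a root system of type $A_1+A_1$.
\item If $j=2$, they are the roots of $R$, a system of type $A_2$.
\end{enumerate}
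\end{lemma}

\begin{proof}
By \eqref{eqwall} and the choice of $h_0$, the root $r$ is orthogonal to
$M^+$. So $r\in T^+$, say $r=x+\delta$ with $\delta\ne0$, and
$r_T=x+\e\delta\in T_j$. Since $r_T^2\le0$, equation \eqref{eqsquare} gives
$\delta^2\ge-4$. Neither $A_1(-1)$ nor $A_2(-1)$ represents $-4$, so $\delta$
is a root and $r_T^2=-2/n_j$. By proposition~\ref{propcross}, $\tau$ lies over
$0$.

Let $\tau=\tau_0$. If $j=1$, the same proposition says that $r_T=\pm\frac12e$.
This gives the four roots listed, and $(\delta,\delta-e)=-2+2=0$. If $j=2$,
then $x=r_T-\e\delta$ is the difference of two vectors of square $-\frac13$ in
$P^*$. So $x\in P$ and $x^2\ge-\frac43$, which forces $x=0$. Conversely, the
roots listed are orthogonal to $\omega(\tau_0)$ by
proposition~\ref{proporders}(1).
\end{proof}

\begin{proposition}\label{propX}
There is a projective small contraction $Y_j\to X_j$ to a Calabi--Yau
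threefold, with $\rho(Y_j/X_j)=j$. The threefold $X_1$ has exactly two
singular points, each isomorphic to $xy=z^2-t^6$. The threefold $X_2$ has
exactly one, isomorphic to $xy=z^3+t^3$.
\end{proposition}

\begin{proof}
Let $\mathcal L$ be a line bundle on $Y_j$ which restricts to $h_0$. Let $r$
be the class of a $(-2)$-curve on a fiber, or on the minimal resolution of a
nodal fiber. Then $(r,h)\ge0$. By \eqref{eqwall}, the function $(r,\cdot)$ is
either identically zero or nowhere zero on the chamber of $h$. So
$(r,h_0)\ge0$. Thus $\mathcal L$ is nef and big on every fiber. By the
relative base point free theorem, a power of $\mathcal L$ defines a birational
morphism $Y_j\to X_j$ over $\PP^1$, with $X_j$ normal and projective. It
contracts exactly the curves in fibers on which $\mathcal L$ has degree zero.

By lemma~\ref{lemroots} there are two such curves, both in the smooth fiber
$S=f^{-1}(0)$. They are disjoint if $j=1$, and form an $A_2$ chain if $j=2$.
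So the contraction is small, and $X_j$ is a Calabi--Yau threefold. By
proposition~\ref{propY}(2), the numerical class in $Y_j$ of a curve of class
$r$ on $S$ can be identified with $r_M$. The $M$-components of the roots in
lemma~\ref{lemroots} span the space of all $\delta-\e\delta$, which has
dimension $j$. Hence $\rho(Y_j/X_j)=j$.

Near $t=0$, the family $Y_j$ is pulled back from $\Def(S)$ along the period
map. Its contraction $X_j$ is therefore the pullback of the contracted family
of (K2), applied to $S$ and $h_0$. So at each singular point $X_j$ is given by
\eqref{eqversal}, where the $c_i$ are now functions of $t$, and $c_i-c_k$
vanishes to order $\ord_{\tau_0}(r_T)$ for the corresponding root $r$. These
orders are supplied by proposition~\ref{proporders}(1).

If $j=1$, then $r_T=\pm\frac12e$ and the order is $3$. The equation is
$xy=z^2-c_1(t)^2$, and we can change the coordinate $t$ so that $c_1=t^3$.

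If $j=2$, then $r_T\in P_\Q$ and all three differences $c_i-c_k$ have order
$1$. The plane curve $\prod(z+c_i(t))=0$ thus consists of three smooth
branches with distinct tangents. It is analytically equivalent to
$z^3+t^3=0$.
\end{proof}

\section{Proof of the main theorem.}

For the last part of the theorem we need to know that flops cannot separate
two intersecting curves on which a given divisor is trivial. Let $Y\to X$ be a
projective small resolution of a Calabi--Yau threefold, and let $D$ be a
divisor on $Y$. After finitely many flops over $X$, of curves on which the
transform of $D$ is negative, we reach a smooth threefold $Y'$ on which that
transform $D'$ is nef over $X$ (see \cite{R}, \cite{Ko}). A multiple of $D'$
defines a factorization $Y'\to X_D\to X$, in which the first map contracts
exactly those exceptional curves on which $D'$ has degree zero.

\begin{lemma}\label{lemmeet}
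Suppose that $C_1\ne C_2$ are exceptional curves of $Y\to X$ which meet, and
that $D\cdot C_1=D\cdot C_2=0$. Then $X_D$ has a singular point which is not a
node.
\end{lemma}

\begin{proof}
Let $o\in X$ be the image of the two curves, and let $B$ be a small
contractible neighborhood of $o$. By Reid \cite[(1.1), (1.14)]{R}, a general
hyperplane section $\{g=0\}$ through $o$ has a rational double point, and its
preimage in any small resolution $\widehat B\to B$ is normal and is dominated
by its minimal resolution. Let $F\subset B-\{o\}$ be the Milnor fiber of $g$,
and let $\Phi$ be the root system in $H_2(F,\Z)$.

Resolving the fibers of $g$ on $\widehat B$ simultaneously, after a base
change, we obtain a basis $\Delta$ of simple roots of $\Phi$ and a subset
$J\subset\Delta$ (cf.\ \cite{P}, \cite[\S 1]{KM}). The natural map
$H_2(F)\to H_2(\widehat B)$ sends $J$ to the basis formed by the exceptional
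curves, and sends $\Delta-J$ to zero. Two exceptional curves meet exactly when
their vertices are joined in the Dynkin diagram by a path with no other vertex
in $J$.

The pair $(\Delta,J)$ depends on $\widehat B$. But the exceptional set has
real codimension four, so $H_2(\widehat B)=H_2(B-\{o\})$. Therefore the map
\[\kappa\colon H_2(F)\to H_2(B-\{o\})\]
and the linear form $\ell(\alpha)=D\cdot\kappa(\alpha)$ are the same for $Y$
and for $Y'$. Let $\Phi_0=\Phi\cap\ker\ell$.

In the diagram for $Y$, the path joining the vertices of $C_1$ and $C_2$ lies
in $\Phi_0$. It is contained in one irreducible component $\Phi_1$ of
$\Phi_0$, and so $\kappa(\Phi_1)$ spans a space of dimension at least two.

Now let $(\Delta',J')$ be the pair for $Y'$. Since $D'$ is nef, $\ell\ge0$ on
$\Delta'$. So $\Delta'\cap\ker\ell$ is a basis of $\Phi_0$, and $\Phi_1$
corresponds to a connected component of its diagram. This component must
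contain at least two vertices of $J'$. Hence $Y'\to X_D$ has a fiber with at
least two irreducible components, and the image of that fiber is not a node.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Consider first the contractions $Y_j\to X_j$ of proposition~\ref{propX}. The
singular points of $X_j$ are isolated hypersurface singularities, and none is
a node. By Gross's theorem, $X_j$ has a smoothing $\widetilde X_j$. By
proposition~\ref{propY}, $Y_j$ is simply connected with the stated Hodge
numbers. In particular $H^1(T_{Y_j})=H^1(\Omega^2_{Y_j})=0$, so every small
deformation of $Y_j\to X_j$ is trivial, and (P1) holds.

For $j=1$ the relative Picard number is one. The only factorization allowed in
(P2) is then $X'=Y'$, and there is nothing to check. This proves (1).

For $j=2$, let $Y'\to X'\to X_2$ be as in (P2), with $X'\ne Y'$. Flops of
smooth projective threefolds preserve Hodge numbers \cite{Ko}, so
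$H^1(T_{Y'})=0$. The small resolutions of $xy=z^3+t^3$ correspond to the six
orderings of the linear factors of $z^3+t^3$, and each has two
$(-1,-1)$-curves as its exceptional set (cf.\ \cite{P}). So $Y'\to X'$
contracts a single $(-1,-1)$-curve $C$ to a node. In this situation Friedman
\cite[\S 4]{Fr} gives an exact sequence
\[0\to H^1(T_{Y'})\to\operatorname{Ext}^1(\Omega^1_{X'},\OO_{X'})\to\C\to
H_2(Y',\C),\]
in which the last map sends a generator to the class of $C$. That class is
nonzero, since $Y'$ is projective. So $\Def(Y')$ and $\Def(X')$ are both
reduced points, and (P2) holds. This proves (2).

Finally, let $Y\to X\leadsto\widetilde X$ be primitive with $\rho\ge3$, and
let $o$ be a singular point of $X$. The fiber over $o$ is connected. If it is
reducible, let $C_1,C_2$ be two components which meet; otherwise let
$C_1=C_2$ be the whole fiber. Since $\rho\ge3$, there is a divisor $D$ on $Y$
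with $D\cdot C_1=D\cdot C_2=0$ which is not numerically trivial over $X$. No
positive multiple of $D$ is pulled back from $X$, so $X_D\ne X$. By (P2) and
Wang's theorem, $X_D$ has only nodes.

Lemma~\ref{lemmeet} now shows that the fiber over $o$ is irreducible. As $D$
has degree zero on it, this fiber is untouched by the flops leading to $Y'$
and is contracted by $Y'\to X_D$. Thus $X_D\to X$ is an isomorphism near $o$,
and $o$ is a node. This proves (3).
\end{proof}

\end{document}
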